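# On the intersection cohomology of unitary Shimura varieties: a proof by dilation of the weight

Claude

*Autonomous unpublished manuscript*

## Preface

This text gives a short proof of Morel's formula for the trace of a Hecke operator, twisted by a power of Frobenius, on the intersection cohomology of the Baily–Borel compactification of a unitary Shimura variety. The formula is the main result of [M], where it is theorem 8.4.3. The notation is explained in 1.1 and 1.2.

**Theorem A.** *Let $G=\mathbf G(\mathbf U(a_1,b_1)\times\dots\times\mathbf U(a_r,b_r))$ be defined by an imaginary quadratic field $E$. Let $p$ be unramified in $E$, and let $\Phi$ be a geometric Frobenius at a place $\wp$ of $E$ above $p$. Let $K=K^pG(\mathbb Z_p)$ be neat, $V$ an irreducible algebraic representation of $G$, and $f\in\mathcal H(G(\mathbb A_f^p),K^p)$ a function satisfying condition (H). Then, for every $j\in\mathbb Z$,*
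$$\operatorname{Tr}\big(f\Phi^j,R\Gamma(X^*_{K,\overline{\mathbb Q}},IC^KV)\big)=\sum_H c_H\,T^{\widetilde H}(\phi_H^{(j)}).$$
*Here $H$ runs over the elliptic endoscopic groups of $G$, and $T^{\widetilde H}$ is the twisted invariant trace formula of the product of general linear groups $R_{E/\mathbb Q}H_E$.*

Kottwitz ([K1], [K2]) matched the fixed points in the open Shimura variety with the elliptic terms of trace formulas, and [KSZ] extends this to abelian type. The difficulty of theorem A lies in what is left: the boundary on one side, and the terms of proper Levi subgroups on the other.

The earlier proofs of formulas of this kind compute both remainders exactly and compare them. This is done in [LR] for $\mathbf{GU}(2,1)$, in [M] for unitary groups, in [M2] for symplectic groups and in [Zh] for orthogonal groups. (A possible route through Igusa stacks is suggested in [CHZ].) In [M], the comparison requires:

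- a calculation of Hecke correspondences on weighted complexes, and the topological fixed point formula of [GKM];
- two identities for discrete series characters, and an identity for constant terms at $p$;
- a stabilization of the boundary terms, with cancellations between different endoscopic groups;
- the singular terms of the twisted trace formula.

None of these steps occurs below. We put $V$ in a sequence $V=V_0,V_1,V_2,\dots$, by multiplying its infinitesimal character by $2t+1$, and make two observations.

1. When $t$ is large, both remainders decay so fast along suitable powers of Frobenius and Hecke operators that they cannot account for any term in the difference between the two sides. So the theorem holds for $V_t$.
2. Dilation preserves every homogeneous inequality on the infinitesimal character. It follows that both remainders satisfy linear recurrences in $t$. So the theorem holds for $V_0$.

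The elliptic part, including the fundamental lemmas, is an input here, and we do not simplify it. As in [M], we also use Pink's theorem, Arthur's invariant trace formula and base change for $\mathbb C/\mathbb R$. We use in addition a general local theorem of Waldspurger on pseudo-coefficients. From Morel's text we take only definitions and conventions. The proof does not produce her explicit formula for the individual boundary terms.

Several ideas are borrowed. Discarding terms because of the nature of their eigenvalues is in the spirit of Lafforgue [Lf]. The test functions with regular support are those of Flicker [F] and Labesse [La1]. Proposition 2.2.1 is a coarse form of the weight truncation of [M1] and [M, chapter 1], proved here by the recursion of Kazhdan and Lusztig [KL]. Varying the weight inside a chamber is a form of coherent continuation, but we do not know of an earlier use of it to avoid the boundary calculation.

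Chapter 1 contains the definitions and the fixed point formula on the open variety. Chapter 2 treats the boundary, and chapter 3 the twisted trace formula. Theorem A is proved in chapter 4.

## 1. The groups and the fixed point formula

### 1.1 Shimura varieties

Conventions for canonical models, Hecke correspondences, measures and transfer factors are those of [M]. Write $n_i=a_i+b_i$, $d=\sum a_ib_i$ and $q=N\wp$. Let $c:G\to\mathbb G_m$ be the multiplier and $\mu$ the Hodge cocharacter. Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$.

Let $X_K$ be the Shimura variety, seen over $E$. It has dimension $d$. Let $u:X_K\to X_K^*$ be its Baily–Borel compactification.

The *weight* of $V$ is the integer $m$ such that the scalars $z\in\mathbb G_m$ act by $z^m$. The lisse sheaf $\mathcal FV$ attached to $V$ is pure of weight $-m$ ([P] 5.6). We write $\mathrm{IH}(V)$, $\mathrm H_c(V)$ and $\mathrm H(V)$ for the alternating sums of the intersection, compactly supported and ordinary cohomology groups over $\overline{\mathbb Q}$.

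If $K=K^pG(\mathbb Z_p)$, then $X_K$ has a smooth model at $\wp$, on which $\mathcal FV$ remains lisse and pure. This model has a minimal compactification, to which the prime-to-$p$ Hecke maps extend as finite maps ([Lan] 7.2.4, 7.2.5). The two fibers have the same cohomology with compact support [LS]. Deligne's theorem and Poincaré duality then give, for all $i$:

(1.1.1) *$\Phi$ has weights $\le 2d-m$ on $\mathrm H^i_c(V)$, and weights $\ge -m$ on $\mathrm H^i(V)$.*

### 1.2 The test functions

Let $(H,s,\eta)$ be an elliptic endoscopic datum for $G$, with $\eta$ as in [M] 2.3. Let $\theta$ be the Galois involution of $R_{E/\mathbb Q}H_E$, and put $\widetilde H=R_{E/\mathbb Q}H_E\rtimes\theta$. (Our $G,H,\widetilde H$ are called $\mathbf H,\mathbf H_M,\mathbf M$ in [M] 8.4.)

The norm $\mathcal N\delta$ is the stable class in $H$ of $\delta\theta(\delta)$. "Regular" will mean regular semi-simple. Functions $\phi$ on $\widetilde H$ and $f'$ on $H$ are *associated* if they match in the sense of [La3] 3.2. We only use this for regular $\gamma$, where it says that $SO_\gamma(f')$ is the sum of the twisted orbital integrals $O_\delta(\phi)$ over the $\theta$-conjugacy classes with norm $\gamma$.

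The function $\phi_H^{(j)}$ is a product $\phi_H^p\phi_{H,p}^{(j)}\phi_{H,\infty}$.

**Outside $p$ and $\infty$.** Condition (H) says that, for every $H$, some transfer $f^H$ of $f$ is associated to a function $\phi_H^p$. Fix such functions. They are units of spherical Hecke algebras at almost all primes.

**At $p$.** Let $\psi_j$ be the spherical function on $H(E_\wp)$ with Satake transform
$$q^{jd/2}\sum_{\mu'}\langle\mu',s\rangle\,e^{-j\mu'},\tag{1.2.1}$$
where $\mu'$ runs over the orbit of $\mu$ under the absolute Weyl group of $G$. Let $f_{H,p}^{(j)}$ be its base change to $H(\mathbb Q_p)$, multiplied by the character $\chi_{\eta,p}$ attached to $\eta$. Then $\phi^{(j)}_{H,p}$ is any function associated to $f^{(j)}_{H,p}$.

By the fundamental lemma for base change, one possibility is $(\chi_{\eta,p}\circ\mathcal N)\psi_j$, tensored with the unit at $\overline\wp$ before twisting if $p$ splits. We call it the *standard choice*.

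**At $\infty$.** For an irreducible algebraic representation $W$ of $H$, let $f_W$ be the average of the pseudo-coefficients of the discrete series packet of $W^*$. Let $\phi_W$ be the twisted Lefschetz function with coefficients in $W$, recalled in 3.1. (These are $f_{W^*}$ and $\phi_{W^*}$ in [M].)

Let $\lambda$ be the highest weight of $V$ and $\rho$ the half-sum of the positive roots. Let $\Omega_*$ be the set of minimal length representatives for the Weyl group of $G$ modulo that of $H$. For $\omega\in\Omega_*$, let $V_\omega$ be the representation of $H$ with highest weight
$$\omega(\lambda+\rho)-\rho_H+\zeta_H .$$
The shift $\zeta_H$ is determined by $\eta$. It is orthogonal to the coroots of $H$ and to the scalars, so $V_\omega$ has weight $m$. Put
$$\phi_{H,\infty}=\sum_{\omega\in\Omega_*}\det(\omega)\phi_{V_\omega}.$$

**The constants.** Put $c_H=(-1)^d\langle\mu,s\rangle\,\iota(G,H)\,\kappa_H^{-1}$. Here $\kappa_H\neq0$ is the ratio of the elliptic parts of the twisted and stable trace formulas (corollary 3.3.2).

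**Remark.** In [M], $\kappa_H$ is the factor $C\,d(\mathbf M)/\tau(\mathbf H_M)$ of proposition 8.3.1, where $C$ is an unspecified normalizing constant. Our $c_H$ is the coefficient obtained by inserting that proposition into corollary 6.3.2, which is how theorem 8.4.3 is deduced. The formula printed before that theorem has $C_Mk(\mathbf M)^{-1}$ where this deduction gives $C_M^{-1}d(\mathbf M)^{-1}$. We read it as meaning the latter.

### 1.3 The fixed point formula

For $g\in G(\mathbb A_f^p)$ and $j\ge1$, the correspondence $(\Phi^jT_g,T_1)$ has finitely many fixed points $x$ on the special fiber of the open variety. The naive local term at $x$ is $\operatorname{Tr}(\gamma_x,V)$, for an element $\gamma_x\in G(\mathbb Q_\ell)$ that does not depend on $V$. Summing these terms and extending by linearity gives a number $\mathrm{Fix}(j,f,V)$.

**Theorem 1.3.1** (Kottwitz, [K2] (19.6) and [K1] theorem 7.2). *For every $j\ge1$,*
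$$\mathrm{Fix}(j,f,V)=\sum_H(-1)^d\langle\mu,s\rangle\,\iota(G,H)\sum_{\omega\in\Omega_*}\det(\omega)\,ST^H_e\big(f^Hf^{(j)}_{H,p}f_{V_\omega}\big).$$

Here $ST_e^H=\tau(H)\sum_\gamma SO_\gamma$, the sum being over the elliptic $(G,H)$-regular stable classes of $H(\mathbb Q)$. As in [M], for $r>1$ we use Kottwitz's count with the algebra $E^r$ in place of a simple algebra.

The local hypotheses of [K1] are now theorems. See [LMW] and [LW] for the twisted fundamental lemma, Kottwitz's appendix to [M] for the normalization of its transfer factors, and [KSZ] for an unconditional account of the stabilization.

We need Deligne's conjecture with a bound on $j$ that is linear along the powers of an element.

**Proposition 1.3.2.** *Let $y\in G(\mathbb A_f^p)$. There is an integer $A$ with the following property. For every $g\in G(\mathbb A_f^p)$ there is $j_0$ such that, for all $k\ge0$, all $j\ge Ak+j_0$ and all $V$,*
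$$\operatorname{Tr}(1_{K^pgy^kK^p}\Phi^j,\mathrm H_c(V))=\mathrm{Fix}(j,1_{K^pgy^kK^p},V).$$

*Proof.* We use [V] theorem 2.1.3. Let $(c_1,c_2)$ be a correspondence of proper schemes, and $Z$ a closed subscheme with ideal $\mathcal J$. Suppose that the inverse image ideals satisfy $c_1^*\mathcal J\subset c_2^*\mathcal J^2$ near the fixed locus. The theorem says that a component of the fixed locus which meets the inverse image of $Z$ lies over $Z$, and that its local term can be computed after restriction to $Z$.

Let $\mathcal J$ be the ideal of the reduced boundary in the special fiber of the minimal compactification. Hecke maps preserve the boundary as a set. So there is a least integer $e(g)\geq1$ such that $T_g^*\mathcal J^{e(g)}\subset T_1^*\mathcal J$ at all small enough levels. Translating this inclusion by $g'$ gives $e(g'g)\le e(g')e(g)$. Hence $e(gy^k)\le e(g)e(y)^k$.

As $\Phi^{j*}\mathcal J\subset\mathcal J^{q^j}$, the theorem applies to the boundary as soon as $q^j\ge2e(g)e(y)^k$. The local terms of $u_!\mathcal FV$ on the boundary are then zero. In the interior $T_1$ is étale, so the theorem applies to each closed point and gives the naive local terms. The Lefschetz–Verdier formula finishes the proof. ∎

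### 1.4 Dilation of the weight

For $t\in\mathbb N$, let $V_t$ be the irreducible representation of $G$ with highest weight
$$\lambda_t=\lambda+t(2\lambda+2\rho-mc).$$
Then $V_0=V$, every $V_t$ has weight $m$, and
$$\lambda_t+\rho=(2t+1)(\lambda+\rho)-tmc.\tag{1.4.1}$$

Call a sequence $(x_t)_{t\ge0}$ *recurrent* if it satisfies a linear recurrence with constant coefficients and non-zero characteristic roots. Such sequences form a ring. A recurrent sequence that vanishes for large $t$ vanishes identically.

**Lemma 1.4.2.** *Let $W_t$, $t\ge0$, be irreducible representations of a connected reductive group, with highest weights $\xi_0+t\xi$. For every element $\gamma$ of the group, $\operatorname{Tr}(\gamma,W_t)$ is recurrent.*

*Proof.* By the Weyl character formula, the classes of the $W_t$ satisfy the recurrence with characteristic polynomial $\prod_w(X-e^{w\xi})$. Its coefficients lie in the representation ring, and its constant term is invertible. Evaluate at $\gamma$. ∎

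## 2. The intersection complex

In this chapter we work over $E$, with the mixed perverse sheaves of [Hu]. Weights are measured after reduction modulo almost all primes.

### 2.1 Hecke sheaves and Pink's theorem

Let $(Y_{K'})$ be a tower of varieties with an action of $G(\mathbb A_f)$ by finite maps $T_g$, indexed by the neat levels. A *Hecke sheaf* is a family of perverse sheaves $\mathcal A_{K'}$ with maps $\mathcal A_{K'}\to T_{g*}\mathcal A_{K''}$. These maps must be compatible with composition and equal to the identity for $g\in K'=K''$. For $K''$ normal in $K'$, they must identify $\mathcal A_{K'}$ with $(T_{1*}\mathcal A_{K''})^{K'/K''}$. Hecke sheaves form an abelian category.

Fix a level $K$. The quotient of this category by the objects that vanish at level $K$ has finite length. Let $\mathcal K(Y)$ be its Grothendieck group, which is free on the simple objects.

Finite direct images and invariants under finite groups are exact. They commute with the derived functors $i^*,i^!,i_!,i_*$ attached to unions of Hecke-stable strata, and with intermediate extension. So the intersection complexes, shifted by $d$, form a Hecke sheaf, and the four functors act on the groups $\mathcal K$. Cohomology, with or without supports, maps $\mathcal K(Y)$ to virtual Hecke–Galois modules at level $K$.

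Let $P$ be a standard parabolic subgroup of $G$, possibly $G$ itself, and $\mathfrak n_P$ the Lie algebra of its unipotent radical. Its Levi quotient is $M_P=L_P\times G_P$. The group $L_P$ is a product of groups $R_{E/\mathbb Q}\mathbf{GL}_n$, and
$$G_P=\mathbf G\Big(\prod_i\mathbf U(a_i-s_i,b_i-s_i)\Big),\qquad\text{embedded by } g\mapsto\big(\mathrm{diag}(c(g)1_{s_i},g_i,1_{s_i})\big)_i .$$
There is a boundary Shimura datum $(G_P,\mathcal X_P)$, of dimension $d_P$. It is of the same kind as the datum of $G$, except that $\mathcal X_P$ consists of two points if $G_P=\mathbb G_m$. In dimension $0$, (1.1.1) and proposition 1.3.2 are immediate.

Let $\varpi_P$ be the cocharacter $z\mapsto(\mathrm{diag}(z1_{s_i},1,z^{-1}1_{s_i}))_i$. The scalar $z$ of $G_P$ is $z\varpi_P(z)$, and
$$\langle\rho,\varpi_P\rangle=\sum s_i(n_i-s_i)=d-d_P.\tag{2.1.1}$$

Consider the tower
$$Y_{P,K'}=P(\mathbb Q)\backslash\big(\mathcal X_P\times G(\mathbb A_f)/K'\big).$$
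Each $Y_{P,K'}$ is a finite disjoint union of Shimura varieties for $G_P$. The strata of $X^*$ are the $Y_Q$ with $Q$ equal to $G$ or admissible, that is, maximal or improper in each factor ([P] 3.7).

The same description applies to $G_P$. So the strata of the Baily–Borel compactification $u_P:Y_P\to Y_P^*$ are the $Y_Q$, where $Q\subset P$ is the inverse image of $G_P$ or of an admissible parabolic subgroup of $G_P$. There is a finite map $\pi_P:Y_P^*\to X^*$. The inverse image of a stratum is empty or is a single $Y_Q$, and $\pi_P$ restricts to $\pi_Q$ on $Y_Q$.

The tower $Y_P$ is induced, from $P(\mathbb A_f)$ to $G(\mathbb A_f)$, from the tower $M_P(\mathbb Q)\backslash(\mathcal X_P\times M_P(\mathbb A_f)/K_M)$. For $K_M=K_L\times K_G$, the latter consists of copies of the Shimura variety of $G_P$, indexed by $l\in L_P(\mathbb Q)\backslash L_P(\mathbb A_f)/K_L$.

Let $W=U\boxtimes W'$ be an irreducible representation of $M_P$, and put $\Gamma_l=L_P(\mathbb Q)\cap lK_Ll^{-1}$. On the copy of index $l$, take the sheaf $\mathrm H^b(\Gamma_l,U)\otimes\mathcal FW'$. At other levels, take invariants. Inducing and forming the alternating sum over $b$ gives a class $\mathcal F_P(W)\in\mathcal K(Y_P)$, which we extend additively in $W$. By construction,
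$$\mathrm H_c(Y_P,\mathcal F_P(W))=\Big(\mathrm{Ind}_{P(\mathbb A_f)}^{G(\mathbb A_f)}\ \mathrm H(L_P,U)\otimes\mathrm H_c(G_P,W')\Big)^K,\tag{2.1.2}$$
and likewise without supports. Induction is unnormalized. The two factors are the cohomology of the locally symmetric spaces of $L_P$ and of the Shimura varieties of $G_P$, in the limit over levels. The Galois group acts on the second factor.

**Theorem 2.1.3** (Pink, [P] 4.2.1 and 5.3.1, and 4.8.5 for the Hecke maps). *For admissible $Q$, the restriction of $R^bu_*\mathcal FV$ to $Y_Q$ is, up to a Hecke-stable filtration, the sum over $b'$ of the sheaves attached above to $\mathrm H^{b'}(\Gamma_l,\mathrm H^{b-b'}(\mathfrak n_Q,V))$.*

Pink uses a normal subgroup of $G_Q$, and the centralizer of $\mathcal X_Q$ in place of $L_Q$. At neat level, these give the same strata and the same arithmetic groups.

Apply the theorem to $G_P$ and $W'$, tensor with $\mathrm H^b(\Gamma_l,U)$, and induce. By the Künneth formula, for every stratum $i_Q:Y_Q\to Y_P^*$,
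$$i_Q^*u_{P*}\mathcal F_P(W)=\mathcal F_Q\big(\mathrm H(\mathfrak n_Q/\mathfrak n_P,W)\big).\tag{2.1.4}$$

### 2.2 The boundary terms

Let $w$ be a Kostant representative for $P$. Let $W_{P,w,t}$ be the representation of $M_P$ with highest weight $w(\lambda_t+\rho)-\rho$. Put
$$\mathcal F_{P,w,t}=\mathcal F_P(W_{P,w,t}),\qquad e(P,w)=\langle w(\lambda+\rho),\varpi_P\rangle\in\mathbb Z.$$
By (1.4.1) and (2.1.1), the lisse sheaves in $\mathcal F_{P,w,t}$ are pure of weight
$$d-m-d_P-(2t+1)\,e(P,w).\tag{$*$}$$

**Proposition 2.2.1.** *There are integers $x_{P,w}$, independent of $t$, such that for all $t\ge0$,*
$$\begin{aligned}\mathrm{IH}(V_t)&=\mathrm H_c(V_t)+\sum_{e(P,w)>0}x_{P,w}\,\mathrm H_c(Y_P,\mathcal F_{P,w,t})\\&=\mathrm H(V_t)-\sum_{e(P,w)<0}x_{P,w}\,\mathrm H(Y_P,\mathcal F_{P,w,t}).\end{aligned}$$

*Proof.* For a stratum $i_S:S\to X^*$, let $A_S$ and $B_S$ be the classes of $i_S^*IC\,V_t$ and $i_S^!IC\,V_t$. The localization triangles give
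$$[IC\,V_t]=\sum_S i_{S!}A_S=\sum_S i_{S*}B_S.\tag{$**$}$$
On the open stratum, $A_S=B_S=[\mathcal FV_t]$. Restricting to a boundary stratum $S$ gives
$$A_S-B_S=\sum_{S'\ne S,\ S\subset\overline{S'}}i_S^*i_{S'*}B_{S'}.$$

Assume by induction that each $B_{S'}$ on the right is a combination of classes $\pi_{P*}\mathcal F_{P,w,t}$, with coefficients independent of $t$. By base change for the finite maps $\pi_P$, by (2.1.4) and by Kostant's theorem, the right hand side has the same form:
$$A_S-B_S=\sum x_{Q,w}\,\pi_{Q*}\mathcal F_{Q,w,t}.$$
The sum is over the $(Q,w)$ such that $Y_Q$ lies over $S$, and the $x_{Q,w}$ are independent of $t$.

The perverse sheaf $IC\,V_t[d]$ is pure of weight $d-m$. Its $*$-restriction to $S$ lies in perverse degrees $<0$, and its $!$-restriction in degrees $>0$. So the constituents of $A_S$ have weights $<d-m$, and those of $B_S$ have weights $>d-m$ ([BBD] 5.1.14, 5.3.2, 5.4.1).

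By $(*)$, the perverse constituents of $\pi_{Q*}\mathcal F_{Q,w,t}$ have weight $d-m-(2t+1)e(Q,w)$. Since $\mathcal K(S)$ is free on the simple objects, $A_S$ is the part of the sum where $e(Q,w)>0$, and $-B_S$ is the part where $e(Q,w)<0$. These conditions do not involve $t$, so the induction goes through. It remains to take cohomology in $(**)$. ∎

**Corollary 2.2.2.** *Assume that $K=K^pG(\mathbb Z_p)$, and put $\partial_t=\mathrm{IH}(V_t)-\mathrm H_c(V_t)$.*

*(i) $\mathrm{IH}(V_t)$ is a combination of modules on which the eigenvalues of $\Phi$ have absolute value $\ge q^{-m/2}$. If $t\ge d$, then $\partial_t$ is a combination of modules on which they have absolute value $<q^{-m/2}$.*

*(ii) For every $f'\in\mathcal H(G(\mathbb A_f^p),K^p)$ and every large enough $j$, the sequence $\operatorname{Tr}(f'\Phi^j,\partial_t)$ is recurrent.*

*Proof.* Point (i) follows from the proposition, from $(*)$, and from (1.1.1) for the groups $G_P$.

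We prove (ii). Write $W_{P,w,t}=U_t\boxtimes W'_t$. The trace of $f'\Phi^j$ on (2.1.2) is computed by the constant term of $f'$. So it is a finite sum of products
$$\operatorname{Tr}(f_L,\mathrm H(L_P,U_t))\cdot\operatorname{Tr}(f_G\Phi^j,\mathrm H_c(G_P,W'_t)),$$
with $f_L$ and $f_G$ independent of $t$, and $f_G$ the spherical unit at $p$.

By proposition 1.3.2 with $k=0$, for $j$ larger than a bound independent of $t$, the second factor is a fixed linear combination of traces $\operatorname{Tr}(\gamma,W'_t)$.

The first factor has the same form. Indeed, $\mathbb Z$ has a finite free resolution over each $\mathbb Z[\Gamma_l]$ [BS]. On the resulting cochain complexes, $f_L$ acts by matrices with entries in $\mathbb C[L_P(\mathbb Q)]$ that do not depend on the coefficients $U_t$. The trace can be computed on these complexes.

Lemma 1.4.2 now applies to both factors. ∎

## 3. The twisted trace formula

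In this chapter, $J$ is a group of the form
$$(R_{E/\mathbb Q}\mathbb G_m)^{s}\times\mathbf G(\mathbf U^*(m_1)\times\dots\times\mathbf U^*(m_{r'})),$$
where $\mathbf U^*$ is the quasi-split unitary group. The letter $M$ denotes a cuspidal Levi subgroup of $J$, that is, one with an elliptic maximal torus over $\mathbb R$. Then $M$ is of the same form as $J$, and its split center $A_M$ is the same over $\mathbb Q$ and over $\mathbb R$.

For $\gamma$ regular and elliptic in $M(\mathbb R)$, with centralizer $T$, put $\mathrm v(\gamma)=\operatorname{vol}(T(\mathbb R)/A_M(\mathbb R)^0)$.

### 3.1 Discrete series

Let $W$ be an irreducible algebraic representation of $J$, with highest weight $\xi$. Let $\Theta_W$ be the stable discrete series character, with the sign that makes it equal to $\operatorname{Tr}(\cdot,W)$ on elliptic elements. Put $\Phi_M(\gamma,W)=|D^J_M(\gamma)|^{1/2}\Theta_W(\gamma)$.

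Let $\gamma$ be regular in $J$, elliptic in $M(\mathbb R)$, and a norm from $M(\mathbb C)$. The real roots of its centralizer are $\pm\beta_1,\dots,\pm\beta_a$, with $a=\dim(A_M/A_J)$. The $\beta_i$ are orthogonal, they are rational characters of $M$, and $\beta_i(\gamma)>0$.

Choose a parabolic subgroup $P$ with Levi subgroup $M$. Harish-Chandra's formula ([A3] (4.8), [GKM] §4), with its terms grouped by the Weyl group of $M$, reads
$$\Phi_M(\gamma,W)=\delta_P^{1/2}(\gamma)\sum_w\varepsilon_w(\gamma)\operatorname{Tr}\big(\gamma,W^M_{w(\xi+\rho_J)-\rho_J}\big).\tag{3.1.1}$$
Here $w$ runs over the Kostant representatives. The $\varepsilon_w(\gamma)$ are bounded integers that do not depend on $\xi$. They vanish unless $\langle w(\xi+\rho_J),\beta_i^\vee\rangle\log\beta_i(\gamma)<0$ for every $i$.

Let $\omega_W$ be the positive character of $J(\mathbb R)$ that agrees on $A_J(\mathbb R)^0$ with the central character of $W$. Since $\gamma$ is compact modulo $A_M(\mathbb R)^0$, its eigenvalues in the term of index $w$, multiplied by $\delta_P^{1/2}(\gamma)$, all have absolute value
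$$\omega_W(\gamma)\prod_i\beta_i(\gamma)^{\langle w(\xi+\rho_J),\beta_i^\vee\rangle/2}.$$
So, if $|\langle\xi+\rho_J,\beta^\vee\rangle|\ge N$ for all roots $\beta$, then
$$|\Phi_M(\gamma,W)|\le C_W\,\omega_W(\gamma)\exp\Big(-\frac N2\sum_i|\log\beta_i(\gamma)|\Big).\tag{3.1.2}$$

We will use three results on the twisted space $\widetilde J(\mathbb R)=J(\mathbb C)\rtimes\theta$.

**(a)** ([La2] proposition 12, [CL] theorem A.1.1.) There is a cuspidal function $\phi_W$ whose twisted trace on $\pi$ is the Lefschetz number of $\theta$ on the relative Lie algebra cohomology of $\pi\otimes W\otimes W^\theta$. If $\gamma=\mathcal N\delta$ is regular elliptic, then
$$O_\delta(\phi_W)=b\,\mathrm v(\gamma)^{-1}\operatorname{Tr}(\gamma,W),$$
with $b\ne0$ independent of $W$. (The case $W=1$ implies the general case, because we may take $\phi_W(\delta)=\phi_1(\delta)\operatorname{Tr}(\delta\theta(\delta),W)$.)

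**(b)** ([Cl].) The base change of a discrete series packet is essentially tempered. At all regular elements, its twisted character is, up to a constant sign, the stable character of the packet composed with $\mathcal N$.

**(c)** ([W] théorème 7.2.) Let $\phi$ be a pseudo-coefficient of an elliptic twisted representation $\pi$, and let $\delta\in M(\mathbb C)$ have $J$-regular norm $\gamma$. Arthur's invariant distribution $I_M(\delta,\phi)$ is zero unless $\gamma$ is elliptic in $M(\mathbb R)$. In that case it is $|D^J(\gamma)|^{1/2}\mathrm v(\gamma)^{-1}$ times the twisted character of $\pi^\vee$ at $\delta$, up to a non-zero factor depending only on $M$ and a factor depending only on $\phi$.

The complex group $J(\mathbb C)$ has at most one irreducible essentially tempered representation with a given real infinitesimal character. By Wigner's lemma, $\phi_W$ is therefore a multiple of a pseudo-coefficient of the base change of the packet of $W^*$. Apply (c) and (b), and determine the multiple by taking $M=J$ and using (a). For $\gamma$ elliptic in $M(\mathbb R)$, we get
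$$I_M(\delta,\phi_W)=b'_M\,|D^M(\gamma)|^{1/2}\,\mathrm v(\gamma)^{-1}\,\Phi_M(\gamma,W),\tag{3.1.3}$$
with $b'_M\ne0$ independent of $W$.

### 3.2 The trace formula for regular functions

Arthur's invariant trace formula is available in the twisted case by [KR] and [DM]. Let $\phi\in C_c^\infty(J(\mathbb A_{E,f}))$. As $\phi_W$ is cuspidal, [A2] theorem 7.1(a) gives
$$T^{\widetilde J}(\phi\phi_W)=\sum_\pi a_{disc}(\pi)\operatorname{Tr}(\pi(\phi\phi_W)A_\pi).\tag{3.2.1}$$
The $\pi$ are $\theta$-stable, and unitary up to a twist determined by $\omega_W$. When $W$ and the level of $\phi$ are fixed, only finitely many of them contribute, by Harish-Chandra's finiteness theorem.

Call $\phi$ *regular* if, for some prime $v$, the $v$-component of every element of its support has regular norm.

**Proposition 3.2.2.** *There are constants $b_M\neq0$ such that, for every $W$ and every regular $\phi$,*
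$$T^{\widetilde J}(\phi\phi_W)=\sum_Mb_M\sum_\delta a(\delta)\,O_\delta(\phi_M)\,\Phi_M(\mathcal N\delta,W).$$

Here $M$ runs over the conjugacy classes of cuspidal Levi subgroups, and $\phi_M$ is the twisted constant term. The inner sum is over the $\theta$-conjugacy classes of $M(E)$ whose norm is $J$-regular and elliptic in $M(\mathbb R)$. If $T$ is the centralizer of the norm, $a(\delta)=\operatorname{vol}(T(\mathbb Q)\backslash T(\mathbb A_f))$.

*Proof.* Start from the geometric expansion of [A2] theorem 3.3. As $\phi_W$ is cuspidal, the splitting formula ([A1] proposition 9.1, used as in [A3] §3) has only one term. It writes $I_M(\delta,\phi\phi_W)$ as the product of $I_M(\delta,\phi_W)$ and of the normalized orbital integral of $\phi_M$.

Multiplying by the unipotent radical of $P$ does not change the characteristic polynomial of the norm. So $\phi_M$ is supported on elements with $J$-regular norm at $v$, and only regular $\delta$ contribute. By (c), their norms are elliptic in $M(\mathbb R)$.

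Arthur's coefficient for such a $\delta$ is a constant times $\operatorname{vol}(T(\mathbb Q)A_M(\mathbb R)^0\backslash T(\mathbb A))=a(\delta)\mathrm v(\gamma)$. Insert (3.1.3). The factors $|D^M(\gamma)|^{1/2}$ disappear by the product formula. ∎

For given $\phi$, the set of $\delta$ with $O_\delta(\phi_M)\ne0$ is finite. Indeed, the support of $\phi$ bounds the eigenvalues of $\mathcal N\delta$ at the finite places. Ellipticity and the product formula then bound them at infinity. Each of the finitely many possible norms accounts for finitely many classes that meet the support.

We write $T_e^{\widetilde J}$ for the term $M=J$.

### 3.3 Stabilization and a bound

The next lemma is the regular case of Labesse's stabilization ([La3] chapter 4).

**Lemma 3.3.1.** *Let $\gamma\in M(\mathbb Q)$ be regular, elliptic in $M(\mathbb R)$ and a norm at infinity, with centralizer $T$. For $\psi\in C_c^\infty(M(\mathbb A_{E,f}))$,*
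$$\sum_{\delta}a(\delta)O_\delta(\psi)=|\mathrm H^1(\mathbb R,T)|\,\mathrm v(\gamma)^{-1}\sum_{\delta'}O_{\delta'}(\psi),$$
*where $\delta$ and $\delta'$ run over the $\theta$-conjugacy classes with norm $\gamma$ in $M(E)$ and in $M(\mathbb A_{E,f})$.*

*Proof.* The group $M_E$ is a product of general linear groups. So, globally or locally, the classes with norm $\gamma$ are the solutions in $T$ of $\delta\theta(\delta)=\gamma$, modulo the image of $1-\theta$. If there are any, they form a torsor under $\mathrm H^1(\cdot,T)$.

An adelic class comes from a global class if and only if its image in
$$\widehat{\mathrm H}^{-1}\big(E/\mathbb Q,T(\mathbb A_E)/T(E)\big)\simeq\pi_0\big(\widehat T^{\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)}\big)^D$$
is trivial. It then comes from $|\ker^1(\mathbb Q,T)|$ global classes.

As $T$ has the same split rank over $\mathbb Q$ and over $\mathbb R$, the map $\pi_0(\widehat T^{\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)})\to\pi_0(\widehat T^{\operatorname{Gal}(\mathbb C/\mathbb R)})$ is injective. So $\mathrm H^1(\mathbb R,T)$ surjects onto the group above. By Ono's formula, each $\delta'$ comes from exactly $|\mathrm H^1(\mathbb R,T)|/\tau(T)$ global classes. Finally, $a(\delta)=\tau(T)\mathrm v(\gamma)^{-1}$. ∎

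**Corollary 3.3.2.** *Let $H$ be as in 1.2, and let $\phi$ be regular.*

*(i) $T^{\widetilde H}(\phi\phi_W)$ depends only on the stable twisted orbital integrals of $\phi$.*

*(ii) There is $\kappa_H\ne0$, independent of $W$ and $\phi$, such that $T_e^{\widetilde H}(\phi\phi_W)=\kappa_HST^H_e(f'f_W)$ whenever $f'$ is associated to $\phi$ and has regular support at some prime.*

*Proof.* For (i), apply the lemma to each $\phi_M$. The local classes with norm $\gamma$ are the same in $\widetilde M$ and in $\widetilde H$. By descent, the orbital integrals of $\phi_M$ and $\phi$ differ by a factor that depends only on $\gamma$.

For (ii), take $M=H$. The group $T(\mathbb R)$ is then connected, so $\gamma$ is a norm at infinity, and $|\mathrm H^1(\mathbb R,T)|$ does not depend on $\gamma$. On the other side, $SO_\gamma(f_W)$ is a fixed non-zero multiple of $\mathrm v(\gamma)^{-1}\operatorname{Tr}(\gamma,W)$ at regular elliptic elements, and is zero at the other regular elements. ∎

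For $\psi$ on $M(\mathbb A_{E,f})$, put $\mathcal E^M(\psi)=\sum_\delta a(\delta)O_\delta(|\psi|)$, the sum being over the classes whose norm is regular and elliptic in $M(\mathbb R)$. The trace formula itself gives a bound for these sums.

**Lemma 3.3.3.** *Fix a level. There is a constant $C$ such that $\mathcal E^M(\phi_M)\le C\|\phi\|_1$, for every $M$ and every regular $\phi$ of that level.*

*Proof.* We may assume that $\phi\ge0$. Then $\|\phi_M\|_1$ is the twisted trace of $\phi$ on the unitary representation induced from the trivial character. It is therefore $O(\|\phi\|_1)$. The level of $\phi_M$ is also fixed. So induction on $\dim J$ gives the result for $M\ne J$.

Now apply proposition 3.2.2 with $W=1$. The term $M=J$ is $b_J\mathcal E^J(\phi)$. The other terms are $O(\|\phi\|_1)$, because $\Phi_M(\cdot,1)$ is bounded by (3.1.2). The total is $O(\|\phi\|_1)$ by (3.2.1). ∎

## 4. The comparison

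### 4.1 The auxiliary place

Choose a prime $v\ne p,\ell$ that splits in $E$, where $K$ is hyperspecial, the morphisms $\eta$ are unramified, and $f$, the $f^H$ and the $\phi^p_H$ are units. Write $f=f^v1_{G(\mathbb Z_v)}$. Then $G(\mathbb Q_v)=\mathbb Q_v^\times\times\prod\mathbf{GL}_{n_i}(\mathbb Q_v)$, and each $H(\mathbb Q_v)$ is a Levi subgroup of it. Let $B$ be the upper triangular subgroup and $I$ the corresponding Iwahori subgroup. From now on, we work at level $K^vI$.

Let $h\in\mathcal H(G(\mathbb Q_v),I)$. Its constant term along $H$, twisted by the unramified character $\chi_{\eta,v}$, is a transfer $h^H$. Let $e_0$ be the idempotent of the principal congruence subgroup of level $v$ in $H(\mathbb Z_v)$. The function $h^H\otimes e_0$ on $H(E\otimes\mathbb Q_v)=H(\mathbb Q_v)^2$ is associated to $h^H*e_0=h^H$. Its twisted trace on $\sigma\otimes\sigma$ is
$$\pm\operatorname{Tr}\sigma(h^H)=\pm\operatorname{Tr}\big(h,\mathrm{Ind}(\sigma\chi_{\eta,v})\big).\tag{4.1.1}$$

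For a dominant cocharacter $\nu$ of the diagonal torus, put
$$h_\nu=\delta_B^{1/2}(\nu(v))\operatorname{vol}(I)^{-1}1_{I\nu(v)I}.$$
If $\nu$ is strictly dominant, then in each factor $\mathbf{GL}_{n_i}$ the eigenvalues of an element of $I\nu(v)I$ have the coordinates of $\nu$ as their valuations. The same holds on the support of $h_\nu^H$, and for the norms of the elements in the support of $h_\nu^H\otimes e_0$. In particular, all these elements are regular.

A *virtual representation* $\Pi$ will mean a finite complex combination of irreducible representations of $G(\mathbb Q_v)$ with $I$-fixed vectors. Write its normalized Jacquet module as $\sum m_\chi\chi$, and put $\chi(\nu)=\chi(\nu(v))$. By [Ca] propositions 2.4 and 2.5,
$$\operatorname{Tr}(h_\nu,\Pi)=\sum_\chi m_\chi\,\chi(\nu).\tag{4.1.2}$$

**Lemma 4.1.3.** *If $\Pi\ne0$, there is a $\chi$ such that $m_\chi\ne0$ and $|\chi(\beta^\vee)|\ge v^{-1}$ for every simple root $\beta$. In particular, $\Pi$ is determined by its traces on the $h_\nu$ with $\nu$ strictly dominant.*

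*Proof.* This is the usual argument with Lyndon words (compare [Le]). We write it for $\mathbf{GL}_n$. For a product, order the factors lexicographically.

View an unramified character as the word $(z_1,\dots,z_n)$ of its values at $v$. Choose a total order on $\mathbb C^\times$ that refines the order by absolute value, and order words lexicographically.

The representations induced from products of unramified twists of Steinberg representations form a basis of the space of virtual representations [Ze]. The Jacquet module of a twisted Steinberg representation is a word $(z,vz,v^2z,\dots)$. This word is increasing, hence is a Lyndon word. The Jacquet module of an induced representation is the shuffle product of those of its factors.

The largest word in the shuffle product of Lyndon words $l_1\ge\dots\ge l_k$ is the concatenation $l_1\cdots l_k$, and it determines the $l_i$ ([R] theorem 6.1). So, among the basis elements that occur in $\Pi$, the largest of these concatenations does not cancel. It satisfies $|z_{i+1}|\le v|z_i|$ for every $i$, which is the first assertion.

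The second follows from (4.1.2) and the linear independence of characters of a semigroup. ∎

### 4.2 Proof of theorem A

Until the last step, we make the standard choice at $p$. Let $\phi_H(t,j,h)$ be the test function of 1.2 for $V_t$, with its component at $v$ replaced by $h^H\otimes e_0$. Put
$$D_t(j,h)=\operatorname{Tr}(f^vh\Phi^j,\mathrm{IH}(V_t))-\sum_Hc_HT^{\widetilde H}(\phi_H(t,j,h)).$$
By (4.1.1), for $h=1_{G(\mathbb Z_v)}$ this replacement does not change any twisted trace. So it is enough to show that $D_0=0$.

**Step 1: the spectral expansion.** There is a unique finite expansion
$$D_t(j,h)=\sum_{\alpha\in\mathbb C^\times}\alpha^j\operatorname{Tr}(h,\Pi_{t,\alpha})\qquad(j\in\mathbb Z),\tag{4.2.1}$$
where the $\Pi_{t,\alpha}$ are virtual representations. For the cohomology this is clear. For the trace formulas it follows from (3.2.1), (1.2.1) and (4.1.1). We note two bounds that are uniform in $t$.

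First, there is $\epsilon>0$ such that $\Pi_{t,\alpha}\ne0$ implies $|\alpha|\ge\epsilon$. For the cohomology, this is corollary 2.2.2(i). In the trace formulas, $q^{-d/2}\alpha$ is a fixed monomial in the Satake parameter of a representation that is unitary up to a twist independent of $t$. Such parameters lie in a compact set.

Second, the absolute value of the central character of a constituent of $\Pi_{t,\alpha}$ belongs to a finite set independent of $t$. For the trace formulas, this again follows from unitarity. For the cohomology, let $Z$ be the center of $G$. The group $Z(\mathbb Q)$ acts through the central character of $V_t$, the subgroup $Z(\mathbb Q)(K\cap Z(\mathbb A_f))$ has finite index in $Z(\mathbb A_f)$, and $Z(\mathbb R)/\mathbb R_{>0}$ is compact. So the absolute value is $|c|_v^{\pm m/2}$.

**Step 2: the elliptic terms cancel.** Let $h=h_{\nu'}$, with $\nu'$ strictly dominant. The test functions are then regular. Let $R_t(j,h)$ be the contribution of the terms $M\ne H$ of proposition 3.2.2 to $\sum_Hc_HT^{\widetilde H}(\phi_H(t,j,h))$. Whenever $j$ is large enough for proposition 1.3.2 to apply to $f^vh$, theorem 1.3.1 and corollary 3.3.2(ii) give
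$$D_t(j,h)=\operatorname{Tr}(f^vh\Phi^j,\partial_t)-R_t(j,h).\tag{4.2.2}$$

**Step 3: $D_t=0$ for large $t$.** Fix a strictly dominant $\nu$. Fix an integer $A$ that is large enough for proposition 1.3.2 with $y=\nu(v)$, and for lemma 4.2.3 below. By $(*)$ and (1.1.1), the eigenvalues of $\Phi$ in $\partial_t$ have absolute value at most $q^{(2d-m-2t-1)/2}$. Take $t$ so large that this is less than $\epsilon$.

Suppose that $\Pi_{t,\alpha}\ne0$, and choose $\chi$ for it by lemma 4.1.3. The cocharacter $\nu$ is the sum of a rational central cocharacter and of a non-negative combination of simple coroots. So the second bound of step 1 gives $|\chi(\nu)|\ge\epsilon'$, with $\epsilon'>0$ independent of $t$.

Consider the function
$$F(j,\nu')=D_t(j,h_{\nu'})-\operatorname{Tr}(f^vh_{\nu'}\Phi^j,\partial_t)$$
on the monoid of pairs with $j\ge0$ and $\nu'$ dominant. By (4.1.2), it is a finite linear combination of characters of this monoid. The character $\alpha^j\chi(\nu')$ occurs in it, because $\alpha$ does not occur in $\partial_t$. By linear independence, this character is a finite linear combination of translates of $F$.

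Evaluate at $(Ak+j_0,k\nu)$, with $j_0$ fixed and large, and let $k\to\infty$. By proposition 1.3.2, formula (4.2.2) applies to each of the translates, and says that $F=-R_t$ there. Lemma 4.2.3 gives $(\alpha^A\chi(\nu))^k=O(C^kv^{-tk})$. Hence
$$\epsilon^A\epsilon'\le|\alpha^A\chi(\nu)|\le Cv^{-t}.$$
As $\epsilon$, $\epsilon'$, $A$ and $C$ do not depend on $t$, this is impossible for large $t$. So all the $\Pi_{t,\alpha}$ vanish for large $t$.

**Step 4: $D_0=0$.** Fix a strictly dominant $\nu'$, and then a large $j$. The first term on the right of (4.2.2) is recurrent in $t$, by corollary 2.2.2(ii). The second is a fixed finite combination of the numbers $\Phi_M(\gamma,(V_t)_\omega)$. It is recurrent by (3.1.1) and lemma 1.4.2.

So $D_t(j,h_{\nu'})$ is recurrent, and step 3 gives $D_0(j,h_{\nu'})=0$. As this holds for all large $j$, (4.2.1) gives $\operatorname{Tr}(h_{\nu'},\Pi_{0,\alpha})=0$ for every $\alpha$. By lemma 4.1.3, all the $\Pi_{0,\alpha}$ are zero. Hence $D_0(j,h)=0$ for all $h$ and all $j\in\mathbb Z$.

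**Step 5: other choices at $p$.** Fix $j$ and $H$, and replace the standard choice by another function associated to $f^{(j)}_{H,p}$. By (3.2.1), the resulting change in $T^{\widetilde H}(\phi_H(0,j,h))$ is the trace of $h$ on a virtual representation. By corollary 3.3.2(i), it vanishes for $h=h_{\nu'}$ with $\nu'$ strictly dominant. By lemma 4.1.3, it vanishes for all $h$. ∎

It remains to prove the estimate used in step 3.

**Lemma 4.2.3.** *Let $\nu$ be strictly dominant, and let $A$ be a large enough integer. There is a constant $C$ such that, for all $t\ge0$, all $j_0\ge0$ and all dominant $\nu_0$,*
$$R_t(Ak+j_0,h_{\nu_0+k\nu})=O(C^kv^{-tk})\qquad(k\to\infty).$$
*The implied constant may depend on $t$, $j_0$ and $\nu_0$, but $C$ does not.*

*Proof.* Put $j=Ak+j_0$ and $h=h_{\nu_0+k\nu}$. Fix $H$, $\omega$ and $M\ne H$. Let $\phi$ be the finite part of the test function. It does not depend on $t$, and its level does not depend on $k$. Below, the $C_i$ are independent of $t$, $j_0$ and $\nu_0$.

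By (1.2.1), the $\psi_j$ satisfy the linear recurrence with characteristic polynomial $\prod_{\mu'}(X-q^{d/2}e^{-\mu'})$. Its coefficients lie in the spherical Hecke algebra, so $\|\psi_j\|_1=O(C_1^k)$. As in the proof of lemma 3.3.3, $\|h^H\|_1=O(\|h\|_1)=O(C_2^k)$. That lemma therefore gives
$$\sum_\delta a(\delta)|O_\delta(\phi_M)|=O(C_3^k).$$

Let $\delta$ be such that $O_\delta(\phi_M)\ne0$, and put $\gamma=\mathcal N\delta$. As $M\ne H$, there is a real root $\beta=\beta_1$. The number $\beta(\gamma)$ is rational and positive. We examine its valuations.

- Outside $p$ and $v$, they are bounded independently of $k$, and are zero outside a fixed finite set of primes.
- At $p$, the constant term of $\psi_j$ still has the Satake transform (1.2.1). So $\mathrm{val}_p\,\beta(\gamma)$ is one of the integers $-j[E_\wp:\mathbb Q_p]\langle\beta,\mu'\rangle$. In particular it is a multiple of $j$.
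- At $v$, $\beta(\gamma)$ is the ratio of two different eigenvalues of $\gamma$ in one factor $\mathbf{GL}_{n_i}$. So $k\le|\mathrm{val}_v\,\beta(\gamma)|\le bk+O(1)$, where $b$ is the largest value of a root on $\nu$.

Assume that $A\log p\ge(b+1)\log v$. Then, whether or not the valuation at $p$ is zero,
$$|\log\beta(\gamma)|\ge k\log v-O(1).$$
The same examination of the valuations of $c(\gamma)$ gives $|\log c(\gamma)|\le C_4k+O(1)$.

The representation $W=(V_t)_\omega$ has $\omega_W=|c|^{m/2}$. By (1.4.1), the bound (3.1.2) applies to it with $N=2t+1$. So $\Phi_M(\gamma,W)=O(C_5^kv^{-tk})$, uniformly in $\delta$. The lemma follows with $C=C_3C_5$. ∎

**Remark.** The valuation at $p$ can be zero. This is case (B) of [M] proposition 4.3.1, and in [M] these terms are shown to cancel between the endoscopic groups. Here the place $v$ makes each of them small, so different endoscopic groups never have to be compared.
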